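\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
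\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The volume of Fr\'echet simplices in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C35, 53C23. Secondary 22E41, 55N35.}

\begin{abstract}
For a symmetric space $X$ of non-compact type, we show that the
top-dimensional simplices swept out by weighted Fr\'echet means have uniformly
bounded volume. This settles a question raised by Bucher and Frigerio. More
generally, we show that the barycenters of finitely many points, taken over all
weights and all invariant strictly convex costs, fill a set whose volume is
bounded in terms of the number of points. The proof replaces each vertex by one
convex function for each fundamental coweight, and bounds the resulting
Jacobian by an integrable function with poles along a fixed hyperplane
arrangement. It does not use the classification of symmetric spaces, and has no
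exceptional cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

For points $p_0,\dots,p_m$ in a symmetric space $X$ of non-compact type, and
weights $t=(t_0,\dots,t_m)$ in the standard simplex $\Delta^m$, the function
\begin{equation}
\label{frechet}
x\mapsto\sum_{i=0}^m t_i\,d(p_i,x)^2
\end{equation}
has a unique minimum, known as the Fr\'echet mean, or the Riemannian center of
mass~\cite{Karcher}. Letting the weights vary, we obtain a singular simplex
$\Delta^m\to X$, the \emph{Fr\'echet simplex} with vertices $p_0,\dots,p_m$.
It depends only on the metric, it is natural under isometries and under
permutations of the vertices, and its faces are again Fr\'echet simplices.

A rule for filling in simplices is called a \emph{straightening}, and it is
\emph{bounded} if the simplices of dimension $n=\dim X$ have uniformly bounded
volume. A bounded straightening shows that closed quotients of $X$ have
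positive simplicial volume. In negative curvature, geodesic coning is
bounded~\cite{Thurston,Gromov,InoueYano}. In higher rank, Lafont and
Schmidt~\cite{LafontSchmidt} obtained a bounded straightening from the
barycenter method of Besson, Courtois and Gallot~\cite{BCG}. They replace each
vertex by a measure at infinity, and apply the pointwise Jacobian estimate of
Connell and Farb~\cite{ConnellFarb}. This estimate excludes the factors $\H^2$
and $\SL(3,\R)/\SO(3)$, and the second of these was treated by
Bucher-Karlsson~\cite{Bucher} using projective simplices. The method was
extended to a range of degrees below the dimension by Lafont and
Wang~\cite{LafontWang}. Recently, Kupers, Rudenko and Sierra~\cite{KRS} proved
that all continuous cohomology classes of semisimple Lie groups with finite
center are bounded. This is a statement about classes, and does not bound the
volume of a given family of simplices.

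None of these results covers Fr\'echet simplices. In their work on cup products
in bounded cohomology, Bucher and Frigerio~\cite[Section~3.2]{BucherFrigerio}
consider the Fr\'echet straightening, and remark that it is likely to be
bounded, but that this seems hard to prove. One difficulty is that the
Connell-Farb estimate concerns Busemann functions of one fixed regular
direction. The direction from the mean to a vertex moves with the weights, and
may be singular, or arbitrarily close to singular.

We prove that the Fr\'echet straightening is bounded for every $X$. The idea is
to resolve the gradient of each term of \eqref{frechet} along the edges of its
Weyl chamber. The resulting vectors lie in finitely many orbits of the isotropy
group, and when two such vectors commute, their inner product belongs to a
fixed finite set. As a consequence, a balanced configuration of such vectors
can only degenerate when its weights approach a fixed hyperplane arrangement.
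The Jacobian does blow up there, but we show that it does so slowly enough to
be integrable.

\subsection{Statement of our results}
\label{sub.results}

Throughout the paper, $X$ is a symmetric space of non-compact type and
dimension $n$, and $G$ is the identity component of its isometry group. Our
arguments apply to many functions besides $d^2$.

\begin{definition}
\label{def.cost}
A \emph{cost} on $X$ is a smooth $G$-invariant function
$c\colon X\times X\to\R$ such that for each $p\in X$, the function
$c_p=c(p,\cdot)$ has positive definite Hessian everywhere. The
\emph{barycenter} of $p_0,\dots,p_m$ with weights $t\in\Delta^m$ is the unique
minimum $\sigma_c(t)$ of $\sum_i t_ic_{p_i}$.
\end{definition}

We show in Section~\ref{sub.barycenters} that $\sigma_c\colon\Delta^m\to X$ is
well defined and smooth. For $c=d^2$ it is the Fr\'echet simplex.

\begin{theorem}[Proof in Section~\ref{sub.proofs}]
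\label{thm.main}
There is a constant $C$, depending only on $X$, such that for every cost $c$
and all $p_0,\dots,p_n\in X$ we have
\begin{equation}
\int_{\Delta^n}\lvert\det d\sigma_c\rvert\,dt\leq C.
\end{equation}
In particular, Fr\'echet $n$-simplices have uniformly bounded volume.\qed
\end{theorem}

This follows from a bound on a much larger set. Let $B(p_0,\dots,p_m)$ denote
the set of all barycenters of $p_0,\dots,p_m$, where both the weights and the
cost are allowed to vary.

\begin{theorem}[Proof in Section~\ref{sub.proofs}]
\label{thm.hull}
Suppose $X$ has $q$ irreducible factors. There is a constant $C$, depending
only on $X$, such that for all $m$ and all $p_0,\dots,p_m\in X$, the set
$B(p_0,\dots,p_m)$ is contained in a Borel set of volume at most
$C(m+1)^{n+q}$.\qed
\end{theorem}

\begin{remark}
In real hyperbolic space the barycenters lie in the convex hull, and Benjamini
and Eldan~\cite{BenjaminiEldan} proved that the volume of the convex hull is at
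most linear in the number of points. We make no claim that our exponent is
optimal, but a linear bound fails in higher rank; see
Example~\ref{ex.product}.
\end{remark}

There is also a version with vertices at infinity. No regularity or general
position is required of the vertices.

\begin{theorem}[Proof in Section~\ref{sub.proofs}]
\label{thm.ideal}
Suppose $X$ is irreducible. There is a constant $C$, depending only on $X$,
such that for any Busemann functions $b_0,\dots,b_m$, the set of points that
are critical for some convex combination of the $b_i$ has volume at most
$C(m+1)^{n+1}$.\qed
\end{theorem}

\begin{remark}
All our results concern volume in the top dimension. Some restriction on the
dimension is needed, since a Fr\'echet simplex with vertices in a flat is a
Euclidean simplex. We do not treat the intermediate dimensions.
\end{remark}

\subsection{Bounded straightenings}
\label{sub.straightenings}

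Let $M$ be a complete Riemannian manifold with universal cover $X$. Fr\'echet
simplices are smooth, compatible with faces and equivariant under deck
transformations. Moreover, geodesic homotopies join singular simplices to their
straightenings, equivariantly and compatibly with faces. These are the
conditions defining a straightening in
\cite[Definition~3.1]{BucherFrigerio}, and the remaining condition, which
defines a bounded one, is Theorem~\ref{thm.main}.

\begin{corollary}
\label{cor.straightening}
The Fr\'echet straightening is a bounded straightening on every complete
locally symmetric space of non-compact type.\qed
\end{corollary}

Integration over Fr\'echet simplices thus takes each bounded $n$-form on $M$ to
a bounded cocycle, and by \cite[Theorem~1]{BucherFrigerio}, the resulting class
has trivial cup product with all bounded classes of degree at least $2$. If $M$
is closed and oriented, straightening a fundamental cycle shows that
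$\Vol(M)\leq C\lVert M\rVert$. The positivity of the simplicial volume
$\lVert M\rVert$ is of course known~\cite{LafontSchmidt,Bucher}, but we obtain
it from a single argument valid for all $X$.

\begin{remark}
Several ingredients of the proof are borrowed. Computing the Jacobian of a
barycenter map by differentiating the critical point equation goes back to
\cite{BCG}. The functions $f_{p,k}$ of Section~\ref{sec.extreme} are the
polyhedral Finsler distances associated with the fundamental coweights
(cf.~Kapovich-Leeb~\cite{KapovichLeeb}), and the hyperplanes of
Section~\ref{sec.determinant} are of the kind appearing in the stability
inequalities of Kapovich-Leeb-Millson~\cite{KLM}. Lemma~\ref{lem.morse} is a
form of the Morse-Bott property of height functions on isotropy
orbits~\cite{DKV}. The main new step is Proposition~\ref{prop.key}.
\end{remark}

\subsection{Overview of the paper}
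\label{sub.plan}

Section~\ref{sec.symmetric} fixes notation and establishes the basic properties
of barycenters. In Section~\ref{sec.extreme}, we introduce extreme vectors and
extreme functions, and show that the gradient of a cost is a positive
combination of gradients of extreme functions. Section~\ref{sec.determinant} is
linear algebra, and contains the determinant inequality on which everything
rests. In Section~\ref{sec.volume}, we integrate this inequality and deduce the
main theorems. Section~\ref{sec.examples} gives some examples.

\section{Symmetric spaces and barycenters}
\label{sec.symmetric}

We refer to Helgason~\cite{Helgason} for the structure theory used below.
Rescaling the metric on the irreducible factors of $X$ multiplies the volume by
a constant, and does not change the Levi-Civita connection. In particular, it
does not change the costs or their barycenters. We may thus assume that the
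metric is induced by the Killing form.

\subsection{Roots}
\label{sub.roots}

Fix a base point $o\in X$ with stabilizer $K$, and let $\fg=\fk\oplus\fp$ be
the Cartan decomposition. We give $\fg$ the inner product which equals the
Killing form on $\fp$ and its negative on $\fk$, and makes the two summands
orthogonal. Then $\ad u$ is symmetric for $u\in\fp$, and $\ad y$ is
skew-symmetric for $y\in\fk$. Hence,
\begin{equation}
\label{invariance}
\ip{[y,u]}{v}=-\ip{y}{[u,v]},\qquad y\in\fk,\quad u,v\in\fp.
\end{equation}
No non-zero vector of $\fp$ is annihilated by $\fk$, and $X$ is irreducible if
and only if $\fp$ is an irreducible $\fk$-module.

Each tangent space $T_xX$ is identified with $\fp$ by an element of $G$ taking
$o$ to $x$. The identification is unique up to $\Ad(K)$, so expressions such as
$\lvert[u,v]\rvert$ make sense for tangent vectors.

Let $\fa\subset\fp$ be a maximal abelian subspace, with Weyl group $W$, open
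Weyl chamber $\fa^+$ and simple restricted roots $\alpha_1,\dots,\alpha_r$. We
have orthogonal decompositions
\begin{equation}
\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha,\qquad
\fk=\fm\oplus\bigoplus_{\alpha>0}\fk_\alpha,
\end{equation}
where $\fm$ is the centralizer of $\fa$ in $\fk$. For $a\in\fa$, the map
$\ad a$ interchanges $\fp_\alpha$ and $\fk_\alpha$, and is $\alpha(a)$ times a
fixed isometry. Thus, if $v_\alpha$ is the $\fp_\alpha$-component of $v\in\fp$,
\begin{equation}
\label{bracketnorm}
\lvert[a,v]\rvert^2=\sum_{\alpha>0}\alpha(a)^2\lvert v_\alpha\rvert^2.
\end{equation}
The \emph{fundamental coweights} $\varpi_1,\dots,\varpi_r\in\fa$ are defined by
$\alpha_k(\varpi_l)=\delta_{kl}$. For $\alpha>0$, the numbers
$\alpha(\varpi_k)$ are non-negative integers, and we let $h$ denote the largest
of them.

\subsection{Radial functions}
\label{sub.radial}

For $p,x\in X$ there is a unique $\mu(p,x)$ in the closure of $\fa^+$ such that
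the pair $(p,x)$ is a $G$-translate of $(o,\exp(\mu(p,x))o)$. The map $\mu$ is
continuous. Let
\begin{equation}
U_p=\{x\in X\mid\mu(p,x)\in\fa^+\}.
\end{equation}
This is an open set on which $\mu(p,\cdot)$ is smooth. Its complement is a
finite union of submanifolds, one for each proper face of the chamber. They
have codimension at least $2$, since on a wall $\alpha=0$ one loses both a
direction in $\fa$ and the directions $\fp_\alpha$.

\begin{lemma}
\label{lem.radial}
Let $\phi$ be a smooth function on $\fa^+$, and let $F=\phi\circ\mu(o,\cdot)$.
Let $a\in\fa^+$, and identify the tangent space at $x=\exp(a)o$ with $\fp$
using $\exp(a)$. Then $\nabla F(x)=\nabla\phi(a)\in\fa$. The Hessian of $F$ at
$x$ preserves $\fa$, where it equals the Hessian of $\phi$, and it acts on
$\fp_\alpha$ by the scalar $\alpha(\nabla\phi(a))\coth\alpha(a)$.
\end{lemma}

\begin{proof}
The $K$-orbit of $x$ has tangent space $\bigoplus\fp_\alpha$, and is therefore
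orthogonal to the totally geodesic flat $\exp(\fa)o$. This gives the gradient,
and the Hessian on $\fa$. Along the flat, the Killing field $Y$ of an element
of $\fk_\alpha$ is $\sinh\alpha(a)$ times a parallel field with values in
$\fp_\alpha$. Since $\nabla F$ is $K$-invariant, it commutes with $Y$, so
\begin{equation*}
\nabla_Y\nabla F=\nabla_{\nabla F}Y=\alpha(\nabla\phi(a))\coth\alpha(a)\,Y.
\qedhere
\end{equation*}
\end{proof}

\subsection{Barycenters}
\label{sub.barycenters}

Let $c$ be a cost. The gradient of $c_p$ at $p$ is fixed by the stabilizer of
$p$, and hence vanishes. Since $c_p$ is strictly convex, it follows that it
tends to infinity at infinity. The same is then true of $\sum t_ic_{p_i}$,
which therefore has a unique critical point $\sigma_c(t)$, its minimum. It is
characterized by the equation
\begin{equation}
\label{critical}
\sum_{i=0}^m t_i\nabla c_{p_i}(x)=0.
\end{equation}
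By the implicit function theorem $\sigma_c$ is smooth, and for
$\tau\in\R^{m+1}$ with $\sum\tau_i=0$ we have
\begin{equation}
\label{dsigma}
d\sigma_c(\tau)=-\Big(\sum_i t_i\Hess c_{p_i}\Big)^{-1}
\sum_i\tau_i\nabla c_{p_i},
\end{equation}
where the right hand side is evaluated at $\sigma_c(t)$.

\begin{lemma}
\label{lem.multiplicity}
If $m=n$, the map $\sigma_c$ is injective on the set where
$\det d\sigma_c\neq0$.
\end{lemma}

\begin{proof}
Suppose $\sigma_c(t)=\sigma_c(t')$ with $t\neq t'$. Subtracting the two
equations \eqref{critical} and using \eqref{dsigma}, we see that $t-t'$ is in
the kernel of $d\sigma_c$ at $t$.
\end{proof}

\section{Extreme vectors and extreme functions}
\label{sec.extreme}

\begin{definition}
A vector in $\fp$, or a tangent vector to $X$, is \emph{extreme} if it lies in
one of the orbits $\Ad(K)\varpi_1,\dots,\Ad(K)\varpi_r$.
\end{definition}

Note that the extreme vectors form a compact set which does not contain $0$.

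\begin{definition}
\label{def.extremefunction}
A continuous convex function $f\colon X\to\R$ is \emph{extreme} if there is an
open set $U_f$ with null complement, on which $f$ is smooth, $\nabla f$ is an
extreme vector, and
\begin{equation}
\label{hessbound}
\Hess f(v,v)\geq\frac1h\,\lvert[\nabla f,v]\rvert^2
\quad\text{for all tangent vectors }v.
\end{equation}
\end{definition}

\subsection{The extreme functions of a point}

For $p\in X$ and $1\leq k\leq r$, let
\begin{equation}
f_{p,k}(x)=\ip{\varpi_k}{\mu(p,x)}.
\end{equation}

\begin{lemma}
\label{lem.fpk}
The function $f_{p,k}$ is extreme, with $U_{f_{p,k}}=U_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.radial}, the gradient at a point of $U_p$ is identified with
$\varpi_k$. The Hessian vanishes on $\fa$, and acts on $\fp_\alpha$ by
\begin{equation*}
\alpha(\varpi_k)\coth\alpha(a)\geq\alpha(\varpi_k)\geq\alpha(\varpi_k)^2/h.
\end{equation*}
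Hence, \eqref{hessbound} follows from \eqref{bracketnorm}. In particular,
$f_{p,k}$ is convex along each geodesic segment contained in $U_p$. For
$x\in U_p$, the geodesic cone from $x$ over the complement of $U_p$ is a null
set, as this complement has codimension at least $2$. The segments contained in
$U_p$ are thus dense among all segments, and convexity follows by continuity.
\end{proof}

\begin{lemma}
\label{lem.resolve}
Let $c$ be a cost and let $x\in U_p$. There are positive numbers
$\beta_1,\dots,\beta_r$ with
\begin{equation}
\nabla c_p(x)=\sum_{k=1}^r\beta_k\nabla f_{p,k}(x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p=o$ and $x=\exp(a)o$ with $a\in\fa^+$. The function
$\phi(z)=c(o,\exp(z)o)$ on $\fa$ is strictly convex and $W$-invariant, and
$c_o=\phi\circ\mu(o,\cdot)$. By Lemma~\ref{lem.radial}, the formula holds with
$\beta_k=\alpha_k(\nabla\phi(a))$. If $w_k\in W$ is the reflection in
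$\alpha_k$, strict convexity gives
\begin{equation*}
0=\phi(w_ka)-\phi(a)>\ip{\nabla\phi(a)}{w_ka-a}
=-\frac{2\alpha_k(a)}{\lvert\alpha_k\rvert^2}\,\beta_k,
\end{equation*}
so $\beta_k>0$.
\end{proof}

\subsection{Busemann functions}

\begin{lemma}
\label{lem.busemann}
Up to an additive constant, every Busemann function is a non-trivial,
non-negative linear combination of $r$ extreme functions which are smooth on
all of $X$.
\end{lemma}

\begin{proof}
Let $N^-\subset G$ be the unipotent group of the negative roots, and for $z$ in
the closure of $\fa^+$ define $b_z(\nu\exp(a)o)=\ip{z}{a}$, where $\nu\in N^-$
and $a\in\fa$. If $\lvert z\rvert=1$, this is the Busemann function of the ray
$\exp(-tz)o$, and up to $K$ and additive constants, all Busemann functions are
of this form. The function $b_z$ is linear in $z$ and smooth on $X$. Its
gradient is identified with $z$, and its Hessian is $0$ on $\fa$ and
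$\alpha(z)$ on $\fp_\alpha$. Hence, each $b_{\varpi_k}$ is extreme, and
$b_z=\sum_k\alpha_k(z)b_{\varpi_k}$.
\end{proof}

\section{A determinant inequality}
\label{sec.determinant}

In this section $X$ is irreducible. We write $A\lesssim B$ if $A\leq CB$ for a
positive constant $C$ depending only on $X$. Determinants on $\fp$ are taken
with respect to an orthonormal basis.

\subsection{The arrangement}
\label{sub.arrangement}

Consider the finite set
\begin{equation}
\Lambda=\{0,1\}\cup\{\ip{w\varpi_k}{\varpi_l}\mid w\in W,\ 1\leq k,l\leq r\},
\end{equation}
and let $\mathcal L$ be the finite set of linear forms on $\R^{n+1}$ with
coefficients in $\Lambda$. It contains the coordinates $s_0,\dots,s_n$ and
their sum. Define
\begin{equation}
\label{defV}
V(s)=\min_L\prod_{\ell\in L}\lvert\ell(s)\rvert,
\end{equation}
where $L$ runs over the subsets of $\mathcal L$ that are bases of
$(\R^{n+1})^*$.

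\begin{lemma}
\label{lem.integrable}
For $0<\theta<1$, the function $V^{-\theta}$ is integrable on $\Delta^n$.
\end{lemma}

\begin{proof}
It is enough to prove this for $\prod_{\ell\in L}\lvert\ell\rvert^{-\theta}$,
where $L$ is a basis. Using the elements of $L$ as coordinates, we see that
this function is locally integrable on $\R^{n+1}$. Since it is homogeneous, its
integral over $\{s_j\geq0,\ 1\leq\sum s_j\leq2\}$ is a positive multiple of its
integral over $\Delta^n$.
\end{proof}

\begin{definition}
\label{def.balanced}
A \emph{balanced configuration} consists of affinely independent extreme
vectors $u_0,\dots,u_n\in\fp$ and a point $s$ in the interior of $\Delta^n$
such that $\sum_js_ju_j=0$. We associate to it the number and the quadratic
form
\begin{equation}
D=\lvert\det(u_1-u_0,\dots,u_n-u_0)\rvert,\qquad
Q(v)=\sum_{j=0}^ns_j\lvert[u_j,v]\rvert^2,\quad v\in\fp.
\end{equation}
\end{definition}

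The $u_j$ span $\fp$, so if $Q(v)=0$, then $v$ commutes with $\fp$, and by
\eqref{invariance} it is annihilated by $\fk$. Hence, $Q$ is positive definite.
Let $0<\lambda_1\leq\dots\leq\lambda_n$ be its eigenvalues. It follows from
\eqref{bracketnorm} that the trace of $Q$ is at least $1$, so
\begin{equation}
\label{lambdan}
\lambda_n\geq1/n.
\end{equation}
Our goal is the following result. Let
\begin{equation}
\eta=\frac{1}{2^n-2},\qquad\theta=\frac{n}{n+\eta}<1.
\end{equation}

\begin{proposition}
\label{prop.key}
Every balanced configuration satisfies $V(s)^\theta D\lesssim\det Q$.
\end{proposition}

We prove this by computing $D$ in a basis of $\fp$ adapted to $Q$. All but one
of the basis vectors are extreme, and the remaining one is a bracket.

\subsection{Almost commuting extreme vectors}

\begin{lemma}
\label{lem.morse}
For all extreme vectors $u,e\in\fp$ there is a $\gamma\in\Lambda$ with
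$\lvert\ip{u}{e}-\gamma\rvert\lesssim\lvert[u,e]\rvert^2$.
\end{lemma}

\begin{proof}
By $K$-invariance, we may fix $e$. By compactness, it is enough to prove the
estimate for $u$ near an extreme vector $u'$ commuting with $e$, and in the
orbit of $u'$. After conjugating, we may assume that $u'$ and $e$ lie in $\fa$.
They are then $W$-translates of fundamental coweights, so
$\gamma=\ip{u'}{e}\in\Lambda$, and all roots take integer values on them.

Let $\mathfrak q\subset\fk$ be the sum of the $\fk_\alpha$ with
$\alpha(u')\alpha(e)\neq0$. Then $\fk$ is the sum of $\mathfrak q$ and the
centralizers of $e$ and $u'$. Letting $K_e$ be the stabilizer of $e$, it
follows that the map
\begin{equation*}
K_e\times\mathfrak q\to\Ad(K)u',\qquad(\kappa,y)\mapsto\Ad(\kappa\exp y)u'
\end{equation*}
is a submersion at $(1,0)$. Since $K_e$ preserves both sides of the desired
inequality, we may thus assume that $u=\Ad(\exp y)u'$ with $y\in\mathfrak q$
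small. As $[y,u']$ is orthogonal to $\fa$, we have
\begin{equation*}
\ip{u}{e}=\gamma+O(\lvert y\rvert^2),\qquad
[u,e]=[[y,u'],e]+O(\lvert y\rvert^2).
\end{equation*}
Finally, $\lvert[[y,u'],e]\rvert^2
=\sum_\alpha\alpha(u')^2\alpha(e)^2\lvert y_\alpha\rvert^2\geq\lvert y\rvert^2$,
and the result follows.
\end{proof}

\subsection{An adapted basis}

Fix a balanced configuration.

\begin{lemma}
\label{lem.basis}
There are extreme vectors $e_1,\dots,e_n$ such that
\begin{equation}
\lvert\det(e_1,\dots,e_n)\rvert\gtrsim1,\qquad Q(e_i)\lesssim\lambda_i
\quad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $Q$ with
$Q(v_i)=\lambda_i$. Write $v_i=\Ad(\kappa_i)a_i$ with $\kappa_i\in K$ and $a_i$
in the closure of $\fa^+$. Then
\begin{equation*}
v_i=\sum_{k=1}^ra_{ik}e_{ik},\qquad a_{ik}=\alpha_k(a_i),\quad
e_{ik}=\Ad(\kappa_i)\varpi_k,
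\end{equation*}
and $0\leq a_{ik}\lesssim1$. For every positive root $\alpha$ we have
$\alpha(a_i)\geq a_{ik}\alpha(\varpi_k)\geq0$. By \eqref{bracketnorm}, this
gives $\lvert[u,v_i]\rvert\geq a_{ik}\lvert[u,e_{ik}]\rvert$ for all $u\in\fp$,
and therefore
\begin{equation}
\label{markov}
a_{ik}^2Q(e_{ik})\leq\lambda_i.
\end{equation}
Expanding $\det(v_1,\dots,v_n)=\pm1$ multilinearly, we find indices
$k_1,\dots,k_n$ such that
\begin{equation*}
a_{1k_1}\cdots a_{nk_n}\lvert\det(e_{1k_1},\dots,e_{nk_n})\rvert\geq r^{-n}.
\end{equation*}
Each of the $n+1$ factors on the left is $\lesssim1$, so each is also
$\gtrsim1$. By \eqref{markov}, the vectors $e_i=e_{ik_i}$ have the required
properties.
\end{proof}

\begin{lemma}
\label{lem.gap}
There is an index $1\leq d<n$ with
$\lambda_d^{1/2}\leq n\lambda_1^\eta\lambda_{d+1}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the minimum of the ratios $\lambda_d^{1/2}/\lambda_{d+1}$. Then
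$\lambda_{d+1}\leq\rho^{-1}\lambda_d^{1/2}$ for all $d$, and by induction
\begin{equation*}
\lambda_n\leq\rho^{-(2-2^{2-n})}\lambda_1^{2^{1-n}}.
\end{equation*}
Since $2-2^{2-n}\geq1$ and $2^{1-n}/(2-2^{2-n})=\eta$, it follows from
\eqref{lambdan} that $\rho\leq n\lambda_1^\eta$.
\end{proof}

The next lemma is the only place in this section where irreducibility is used.

\begin{lemma}
\label{lem.bracket}
Let $e_1,\dots,e_n$ be as in Lemma~\ref{lem.basis}. There is an index $l$ and a
vector $b\in\fp$ such that
\begin{equation}
\label{bracketbounds}
\lvert\det(e_1,\dots,e_{l-1},b,e_{l+1},\dots,e_n)\rvert\gtrsim1,\qquad
\sum_{j=0}^ns_j\lvert\ip{u_j}{b}\rvert\lesssim\lambda_1^\eta\lambda_l.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be as in Lemma~\ref{lem.gap}. Consider the maximum of
\begin{equation*}
\lvert\det(e_1,\dots,e_{l-1},[y,e_i],e_{l+1},\dots,e_n)\rvert
\end{equation*}
over all $i\leq d<l$ and all $y\in\fk$ with $\lvert y\rvert\leq1$. It is
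positive, since otherwise the span of $e_1,\dots,e_d$ would be a proper,
non-zero $\fk$-submodule of $\fp$. It is also a continuous function of
$(e_1,\dots,e_n)$, and by Lemma~\ref{lem.basis} this tuple lies in a compact
set of bases depending only on $X$. The maximum is thus $\gtrsim1$. Choose $i$,
$l$ and $y$ attaining it, and let $b=[y,e_i]$.

By \eqref{invariance}, $\lvert\ip{u_j}{b}\rvert\leq\lvert[u_j,e_i]\rvert$.
Using the Cauchy-Schwarz inequality and $\sum s_j=1$, we obtain
\begin{equation*}
\sum_js_j\lvert\ip{u_j}{b}\rvert\leq Q(e_i)^{1/2}\lesssim\lambda_d^{1/2}
\lesssim\lambda_1^\eta\lambda_{d+1}\leq\lambda_1^\eta\lambda_l.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop.key}}

We first prove that
\begin{equation}
\label{firstbound}
V(s)D\lesssim\lambda_1^\eta\det Q.
\end{equation}
Let $e_i$, $l$ and $b$ be as in Lemmas~\ref{lem.basis} and~\ref{lem.bracket}.
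Define a matrix $A$, with rows and columns indexed by $0,\dots,n$, by
\begin{equation}
A_{0j}=s_j,\qquad A_{lj}=s_j\ip{u_j}{b},\qquad
A_{ij}=s_j\ip{u_j}{e_i}\quad\text{for }i\neq0,l.
\end{equation}
Then $\lvert\det A\rvert$ is the product of $s_0\cdots s_n$, $D$, and the
absolute value of the determinant in \eqref{bracketbounds}. Hence,
\begin{equation}
\label{detA}
s_0\cdots s_nD\lesssim\lvert\det A\rvert.
\end{equation}

We split the matrix as $A_{ij}=s_j\gamma_{ij}+E_{ij}$, as follows. In row $0$,
we take $\gamma_{0j}=1$ and $E_{0j}=0$. In row $l$, we take $\gamma_{lj}=0$ and
$E_{lj}=A_{lj}$. In the other rows, $\gamma_{ij}\in\Lambda$ is given by
Lemma~\ref{lem.morse} applied to $u_j$ and $e_i$. We then have
\begin{equation}
\label{errors}
\sum_j\lvert E_{ij}\rvert\lesssim Q(e_i)\lesssim\lambda_i
\quad\text{for }i\neq0,l,\qquad
\sum_j\lvert E_{lj}\rvert\lesssim\lambda_1^\eta\lambda_l.
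\end{equation}
Let $\ell_i\in\mathcal L$ be the linear form with coefficients
$\gamma_{i0},\dots,\gamma_{in}$. Since $\sum s_ju_j=0$, each row of $A$ other
than row $0$ sums to zero. It thus follows from \eqref{errors} that
\begin{equation}
\label{walls}
\ell_0(s)=1,\qquad\lvert\ell_i(s)\rvert\lesssim\lambda_i
\quad\text{for }i\neq0,l.
\end{equation}

Expand $\det A$ by linearity in the rows, and then use the Laplace expansion
along the rows taken from $(s_j\gamma_{ij})$. This gives
\begin{equation}
\label{laplace}
\det A=\sum_{I,J}\pm\det(\gamma_{I,J})\Big(\prod_{j\in J}s_j\Big)
\det(E_{I^c,J^c}),
\end{equation}
where $I$ and $J$ are subsets of $\{0,\dots,n\}$ of equal size, with $0\in I$
and $l\notin I$. Fix a term with $\det(\gamma_{I,J})\neq0$. As $\Lambda$ is
finite, $\lvert\det(\gamma_{I,J})\rvert\lesssim1$. A determinant is bounded by
the product of the $\ell^1$-norms of its rows, so by \eqref{errors},
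\begin{equation}
\label{minorE}
\lvert\det(E_{I^c,J^c})\rvert\lesssim\lambda_1^\eta\prod_{i\notin I}\lambda_i.
\end{equation}
Since $\det(\gamma_{I,J})\neq0$, the forms $\ell_i$ with $i\in I$, together
with the coordinates $s_j$ with $j\notin J$, are a basis of $(\R^{n+1})^*$
contained in $\mathcal L$. By \eqref{defV} and \eqref{walls}, we have
\begin{equation}
\label{boundV}
V(s)\lesssim\prod_{i\in I\setminus\{0\}}\lambda_i\prod_{j\notin J}s_j.
\end{equation}
By \eqref{minorE} and \eqref{boundV}, the absolute value of each term of
\eqref{laplace}, multiplied by $V(s)$, is
$\lesssim\lambda_1^\eta\,\lambda_1\cdots\lambda_n\,s_0\cdots s_n$. Combining
this with \eqref{detA} proves \eqref{firstbound}.

On the other hand, $D\lesssim1$ and $\det Q\geq\lambda_1^n$, so
\begin{equation}
\label{secondbound}
D\lesssim\lambda_1^{-n}\det Q.
\end{equation}
Raise \eqref{firstbound} to the power $\theta$, raise \eqref{secondbound} to
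the power $1-\theta$, and multiply. Since $\theta\eta=(1-\theta)n$, the powers
of $\lambda_1$ cancel, which proves the proposition.\qed

\section{The volume of the balanced set}
\label{sec.volume}

\begin{definition}
The \emph{balanced set} $Z(f_1,\dots,f_M)$ of extreme functions $f_1,\dots,f_M$
is the set of points $x\in\bigcap U_{f_j}$ such that $0$ is in the convex hull
of $\nabla f_1(x),\dots,\nabla f_M(x)$.
\end{definition}

The balanced set is closed in $\bigcap U_{f_j}$, and is thus a Borel set.

\begin{theorem}
\label{thm.balanced}
Suppose $X$ is irreducible. There is a constant $C$, depending only on $X$,
such that for all extreme functions $f_1,\dots,f_M$,
\begin{equation}
\Vol Z(f_1,\dots,f_M)\leq C\binom{M}{n+1}.
\end{equation}
\end{theorem}

For $J\subset\{1,\dots,M\}$, let $Z_J$ be the set of points in
$\bigcap U_{f_j}$ where the gradients $u_j=\nabla f_j$, $j\in J$, are affinely
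independent and contain $0$ in the relative interior of their convex hull. By
Carath\'eodory's theorem, the balanced set is the union of the $Z_J$ with
$\lvert J\rvert\leq n+1$. Theorem~\ref{thm.balanced} therefore follows from
Lemmas~\ref{lem.null} and~\ref{lem.open} below, in which $X$ is irreducible.

\subsection{The degenerate pieces}

\begin{lemma}
\label{lem.null}
If $\lvert J\rvert\leq n$, then $Z_J$ is a null set.
\end{lemma}

\begin{proof}
On the open set where the $u_j$, $j\in J$, are affinely independent, let
$\xi=\sum_{j\in J}s_ju_j$ be the point of their affine hull closest to $0$,
with $\sum s_j=1$. The functions $s_j$ and the vector field $\xi$ are smooth.
On $Z_J$ we have $\xi=0$ and $s_j>0$.

Suppose $Z_J$ has positive measure. The derivative of a smooth map vanishes at
each density point of its zero set, so there is an $x\in Z_J$ at which
$\nabla\xi=0$. In other words,
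\begin{equation}
\label{nablaxi}
\sum_{j\in J}s_j\Hess f_j(v,\cdot)=-\sum_{j\in J}ds_j(v)\ip{u_j}{\cdot}
\quad\text{for all }v\in T_xX=\fp.
\end{equation}
Let $S\subset\fp$ be the span of the $u_j(x)$, $j\in J$. It is non-zero, and
since these vectors satisfy a linear relation, $\dim S\leq n-1$. For
$v\in S^\perp$, \eqref{nablaxi} gives $\sum s_j\Hess f_j(v,v)=0$, so
$[u_j,v]=0$ for all $j\in J$ by \eqref{hessbound}. Hence, $[S,S^\perp]=0$. By
\eqref{invariance}, $S$ is then a $\fk$-submodule of $\fp$, which contradicts
irreducibility.
\end{proof}

\subsection{The open pieces}

\begin{lemma}
\label{lem.open}
If $\lvert J\rvert=n+1$, then $\Vol Z_J\lesssim1$.
\end{lemma}

\begin{proof}
Relabel so that $J=\{0,\dots,n\}$. The set $Z_J$ is open, and the barycentric
coordinates of $0$ define a smooth map $s\colon Z_J\to\Delta^n$. At each point
of $Z_J$, the vectors $u_j$ and the weights $s_j$ form a balanced
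configuration. Let $H=\sum s_j\Hess f_j$, regarded as a symmetric endomorphism.
By \eqref{hessbound}, we have $H\geq Q/h>0$.

Differentiating $\sum s_ju_j=0$ and using $\sum ds_j=0$, we obtain
\begin{equation}
Hv=-\sum_{j=1}^nds_j(v)(u_j-u_0).
\end{equation}
Thus, in the coordinates $s_1,\dots,s_n$ on $\Delta^n$,
\begin{equation}
\label{jacobian}
\lvert\det ds\rvert=\frac{\det H}{D}\geq\frac{\det Q}{h^nD}
\gtrsim V(s)^\theta,
\end{equation}
where the last step is Proposition~\ref{prop.key}. In particular, $\det ds$
does not vanish, and $s$ is a local diffeomorphism.

The map $s$ is also injective. Indeed, if $s(x)=s(x')$, then $x$ and $x'$ are
critical points of the convex function $\sum s_j(x)f_j$. They are therefore
both minima, and the function is constant on the segment joining them. Since
its Hessian at $x$ is positive definite, $x=x'$.

By the change of variables formula and \eqref{jacobian},
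\begin{equation*}
\Vol Z_J\lesssim\int_{\Delta^n}V(s)^{-\theta}\,ds_1\cdots ds_n,
\end{equation*}
and by Lemma~\ref{lem.integrable} this is a finite constant depending only
on $X$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm.main}, \ref{thm.hull}
and~\ref{thm.ideal}}
\label{sub.proofs}

We begin with Theorem~\ref{thm.hull}. Write $X=X_1\times\dots\times X_q$, where
$X_\nu$ is irreducible of dimension $n_\nu$ and rank $r_\nu$, and use a
superscript $\nu$ for the component of a point in $X_\nu$. Each fundamental
coweight $\varpi_k$ belongs to a single factor $X_\nu$, and $f_{p,k}$ is the
pullback of the function $f_{p^\nu,k}$ on $X_\nu$. Let $Z_\nu\subset X_\nu$ be
the balanced set of the $r_\nu(m+1)$ functions $f_{p_i^\nu,k}$, which are
extreme by Lemma~\ref{lem.fpk}.

Let $x\in\bigcap_iU_{p_i}$ be a barycenter of $p_0,\dots,p_m$ for some cost and
some weights $t$. By \eqref{critical} and Lemma~\ref{lem.resolve}, there are
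positive numbers $\beta_{ik}$ such that
\begin{equation*}
\sum_{i=0}^m\sum_{k=1}^rt_i\beta_{ik}\nabla f_{p_i,k}(x)=0.
\end{equation*}
Project this relation to the tangent space of $X_\nu$. As some $t_i$ is
positive, the projected relation is non-trivial, so $x^\nu\in Z_\nu$. We have
thus shown that
\begin{equation}
B(p_0,\dots,p_m)\subset(Z_1\times\dots\times Z_q)\cup
\bigcup_i(X\setminus U_{p_i}).
\end{equation}
The sets $X\setminus U_{p_i}$ are closed and null, and by
Theorem~\ref{thm.balanced}, $\Vol Z_\nu\lesssim(m+1)^{n_\nu+1}$. Since
$\sum(n_\nu+1)=n+q$, this proves Theorem~\ref{thm.hull}.

By Lemma~\ref{lem.multiplicity}, the integral in Theorem~\ref{thm.main} is the
volume of a subset of $\sigma_c(\Delta^n)\subset B(p_0,\dots,p_n)$. Hence,
Theorem~\ref{thm.main} follows from the case $m=n$ of Theorem~\ref{thm.hull}.

Finally, by Lemma~\ref{lem.busemann}, the set in Theorem~\ref{thm.ideal} is a
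closed subset of the balanced set of $r(m+1)$ extreme functions. The result
follows from Theorem~\ref{thm.balanced}.\qed

\section{Examples}
\label{sec.examples}

\begin{example}[The hyperbolic plane]
\label{ex.H2}
Let $f_0,f_1,f_2$ be the Busemann functions of three distinct ideal points of
$\H^2$, with curvature $-1$. The balanced set is the ideal triangle that they
span, and $\Hess f_j=1-u_j\otimes u_j$. At an interior point, the vectors
$s_ju_j$ are the sides of a Euclidean triangle of perimeter $1$. If $\mathcal A$
is its area, then $\lvert\det(u_i,u_j)\rvert=2\mathcal A/(s_is_j)$ for
$i\neq j$, and
\begin{equation}
D=\frac{2\mathcal A}{s_0s_1s_2},\qquad
\det H=\frac{4\mathcal A^2}{s_0s_1s_2}.
\end{equation}
By Heron's formula, the hyperbolic area form is therefore
\begin{equation}
\frac{2\,ds_1\,ds_2}{\sqrt{(1-2s_0)(1-2s_1)(1-2s_2)}},\qquad
s_0,s_1,s_2<\tfrac12,
\end{equation}
whose integral is $\pi$. The density blows up along the lines $s_i=s_j+s_k$,
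which belong to the arrangement of Section~\ref{sub.arrangement}. This shows
that the factor $V^\theta$ in Proposition~\ref{prop.key} cannot be omitted. For
a related failure of pointwise Jacobian bounds on $\H^2$, see
Frigerio-Milizia~\cite[Theorem~4]{FrigerioMilizia}.
\end{example}

\begin{example}[Other costs]
\label{ex.costs}
Averaging the Busemann functions vanishing at $p$ over a regular orbit at
infinity, with the probability measure invariant under the stabilizer of $p$,
defines a cost $c_p$. For a suitable orbit, its simplices are
reparametrizations of those of Lafont and Schmidt~\cite{LafontSchmidt}. On the
space $\SL(N,\R)/\SO(N)$ of positive definite matrices of determinant $1$, the
function $c(p,x)=\Tr(x^{-1}p)$ is a cost, whose barycenter is the multiple of
$\sum t_ip_i$ with determinant $1$. For $N=3$ this gives the projective
simplices of~\cite{Bucher}. Although these simplices differ from the Fr\'echet
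simplex with the same vertices, Theorem~\ref{thm.hull} places all of them in
one set of bounded volume.
\end{example}

\begin{example}[Isotropic position]
\label{ex.isotropic}
Regard $\SL(N,\R)/\SO(N)$ as the space of inner products of determinant $1$ on
$\R^N$. For a proper, non-zero subspace $Y$, the function
$x\mapsto\log\det(x\vert_Y)$ is a positive multiple of a Busemann function. Its
gradient is a positive multiple of the traceless part of the $x$-orthogonal
projection $P_Y^x$. Given such subspaces $Y_0,\dots,Y_m$,
Theorem~\ref{thm.ideal} thus shows that the inner products $x$ for which some
convex combination of $P_{Y_0}^x,\dots,P_{Y_m}^x$ is a scalar form a set whose
volume is bounded in terms of $N$ and $m$ alone.
\end{example}

\begin{example}[Products of hyperbolic planes]
\label{ex.product}
Let $X=(\H^2)^q$. Fix an ideal $l$-gon $P\subset\H^2$ and a point $y_0$ in its
interior, and let $y_1,\dots,y_l$ be the points at distance $R$ from $y_0$ on
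the rays to the vertices. Consider the point $(y_0,\dots,y_0)\in X$, together
with the $m=ql$ points obtained from it by replacing one coordinate by some
$y_i$.

Let $x$ lie in a fixed compact subset of the interior of $P$. The directions
from $x$ to the ideal vertices positively span $T_x\H^2$, so for large $R$,
\begin{equation*}
\exp_x^{-1}(y_0)+\sum_{i=1}^l\beta_i\exp_x^{-1}(y_i)=0
\quad\text{with }0\leq\beta_i=O(1/R).
\end{equation*}
Hence, $x$ is a Fr\'echet mean of $y_0,\dots,y_l$ in which $y_1,\dots,y_l$ have
total weight $O(1/R)$. Such weights can be chosen independently in the $q$
factors, with the remaining weight placed on $(y_0,\dots,y_0)$. It follows that
for large $R$, the Fr\'echet means of our $m+1$ points cover any given compact
subset of the interior of $P^q$, which has volume $((l-2)\pi)^q$. The exponent
in Theorem~\ref{thm.hull} can therefore not be smaller than $q$ for this space.
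\end{example}

\end{document}
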